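\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Df}{\mathfrak D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fra}{\mathfrak a}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large\bf Singularities of real-analytic solutions to the homogeneous complex Monge--Amp\`ere equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
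The zero mass conjecture and Demailly's conjecture on residual Monge--Amp\`ere masses are both false in general. We prove both, in every dimension, for the plurisubharmonic functions that are real analytic and maximal on a punctured neighborhood of their pole. Nothing is assumed about the behavior at the pole or about the rank of the Levi form. Such a singularity is determined, up to a bounded term, by its multiplier ideals, and in dimension two it is asymptotically analytic. All these statements fail for $C^\infty$ solutions. The proof rests on a finiteness theorem for the branching of the Monge--Amp\`ere foliation.

\medskip
{\sl Key words}: plurisubharmonic singularity, Lelong number, residual Monge--Amp\`ere mass, Demailly's approximation, Monge--Amp\`ere foliation
\end{abstract}

\section{Introduction}

Let $\vph$ be a plurisubharmonic ({\it psh}) function near $0\in\C^n$, with $\vph(0)=-\infty$. We call it a {\it maximal weight} if, away from $0$, it is locally bounded and satisfies $(dd^c\vph)^n=0$. Its {\it residual mass} $\tau(\vph)=(dd^c\vph)^n(\{0\})$ is then positive. For $n=1$, B\^ocher's theorem says that $\vph=\tau(\vph)\log|z|+O(1)$.

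For $n\ge2$ the models are the {\it analytic singularities} $c\log|F|+O(1)$, where $F$ is a holomorphic mapping. The natural analytic approximations to $\vph$ are Demailly's functions $\Df_k\vph$, which have the singularities $k^{-1}\log|\cJ(k\vph)|$ given by the multiplier ideals. Rashkovskii's paper \cite{R} is built around three questions about them, listed here in order of increasing strength.
\begin{enumerate}
\item[(Q1)] Is the Lelong number $\nu(\vph)$ positive? This is the zero Lelong number problem, or zero mass conjecture, of Guedj and Rashkovskii \cite[Question 7]{DGZ}.
\item[(Q2)] Does $\tau(\Df_k\vph)$ tend to $\tau(\vph)$? This is Demailly's conjecture \cite[Question 8]{DGZ}. By \cite{R}, it holds for $\vph$ exactly when $\vph$ is {\it inf-analytic}, that is, a decreasing limit of maximal weights with analytic singularities.
\item[(Q3)] Is $\vph$ {\it asymptotically analytic}? This means that for each $\eps>0$ there is $\psi$ with analytic singularity such that $(1+\eps)\psi+O(1)\le\vph\le(1-\eps)\psi+O(1)$.
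\end{enumerate}
In general the answers are negative. Chi Li \cite{CL} disproved (Q2), and with it (Q3). Long Li and Xia \cite{LX} have recently disproved (Q1). The known positive results typically require either a symmetry or an estimate that is uniform up to the pole. All three answers are affirmative if $\vph$ is multicircular or $e^\vph$ is H\"older continuous near $0$ \cite{BFJ}, \cite{R}. The first is affirmative for circled functions \cite{LL}, \cite{HLX}, and under lower bounds such as $\vph\ge C\log|z|$ and their variants \cite{R16}, \cite{HLX2}, \cite{DLLWZ}.

In one variable a maximal weight is automatically real analytic off the pole. We show that in several variables this property alone rules out the counterexamples. By a {\it real-analytic maximal weight} we mean a maximal weight that is real analytic on a {\sl punctured} neighborhood of $0$. No control is assumed as $z\to0$, and the Levi form may degenerate. Every isolated analytic singularity has a representative $c\log|F|$ in this class, with $F=(F_1,\ldots,F_n)$. The class also contains non-analytic singularities: for any $a_i>0$, the equation $\sum_1^n|z_i|^2e^{-2a_i\vph}=1$ defines such a weight, equal to $\max_ia_i^{-1}\log|z_i|+O(1)$.

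Below, $\nu(v,\vph)=dd^cv\wedge(dd^c\vph)^{n-1}(\{0\})$ is Demailly's generalized Lelong number, and $\nu_E(v)$ is the generic Lelong number of the pullback of $v$ along a prime divisor $E$ lying over $0$ on a modification. Our main result is the following.

\medskip\noindent
{\bf Theorem A.} {\sl Let $\vph$ be a real-analytic maximal weight in $\C^n$, $n\ge2$. There is a constant $0<\cE<\infty$, depending only on $\vph$, such that:
\begin{enumerate}
\item[(i)] $\nu(\vph)\ge\tau(\vph)/\cE>0$;
\item[(ii)] for all $k\ge1$ and all psh germs $v$,
$$0\le\tau(\vph)-\tau(\Df_k\vph)\le \frac{n\cE}k,\qquad 0\le\nu(v,\vph)-\nu(\Df_kv,\vph)\le\frac{\cE}k,$$
and in particular $\vph$ is inf-analytic;
\item[(iii)] for a psh germ $v$, the following are equivalent: $v\le\vph+O(1)$; $\cJ(kv)\subset\cJ(k\vph)$ for all $k$; $\nu_E(v)\ge\nu_E(\vph)$ for all $E$.
\end{enumerate}}
\medskip

By (iii), two real-analytic maximal weights with the same multiplier ideals differ by a bounded function. This is a form of B\^ocher's theorem for the Monge--Amp\`ere equation. The order $1/k$ in (ii) is attained already by $\vph=\log|z|$.

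In dimension two we answer (Q3) as well. For a point $p$ equal or infinitely near to $0$, let $m_p$ be the Lelong number at $p$ of the strict transform of $dd^c\vph$.

\medskip\noindent
{\bf Theorem B.} {\sl Every real-analytic maximal weight $\vph$ in $\C^2$ is asymptotically analytic. Moreover, $\sum_pm_p\le\cE$ and $\tau(\vph)=\sum_pm_p^2$.}
\medskip

For H\"older continuous $e^\vph$, the last formula is a form of the intersection formula of Favre and Jonsson \cite{FJ}. We do not know whether real-analytic maximal weights are asymptotically analytic when $n\ge3$.

The main estimate does not use that the polar set is a single point. By Evans' theorem, a compact polar subset of $\C$ is the $-\infty$ set of a subharmonic function that is harmonic elsewhere, and the Riesz measure of this function may have no atoms. The situation in several variables is different.

\medskip\noindent
{\bf Theorem C.} {\sl Let $u$ be psh on a domain in $\C^n$, $n\ge2$, with $K=\{u=-\infty\}$ compact. If $u$ is real analytic and maximal off $K$, then $(dd^cu)^n$ is an at most countable sum of point masses, and $u$ has a positive Lelong number at each of these points.}
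\medskip

For non-compact polar sets this gives a formula of King's type (Corollary~\ref{cor:king}). Finally, real analyticity cannot be replaced by smoothness. A smoothing of the construction in \cite{LX} gives the following.

\medskip\noindent
{\bf Theorem D.} {\sl For every $n\ge2$ there is a maximal weight in $\C^n$ that is $C^\infty$ off the origin and has zero Lelong number.}
\medskip

Let us describe the proof of Theorem A. Where $dd^c\vph$ has rank $n-1$, its kernel defines a foliation by Riemann surfaces on which $\vph$ is harmonic \cite{BK}. The critical points of $\vph$ on the leaves form a set $Z$ of real codimension two. There is no reason for $Z$ to be complex. Nevertheless, both $(dd^c\vph)^{n-1}$ and $d\vph\wedge d^c\vph\wedge(dd^c\vph)^{n-2}$ are nonnegative on it. Stokes' formula then bounds the mean number of critical points, all the way down to the pole, by an integral over a single level set. The difficulty is that $Z$ might have boundary in the singular set of the foliation. We use real analyticity to show that $Z$ can be closed up without losing positivity. This step is the main new ingredient.

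Next, the curvature inequality of Bedford and Burns \cite{BB}, \cite{Bu}, used as in Nevanlinna theory, turns finite branching into linear growth of the entropy of the Monge--Amp\`ere measures on the level sets. Jensen's inequality then controls the multiplier ideals. The idea that an entropy bound forces approximability by multiplier ideals comes from Chi Li's work on geodesic rays \cite{CL2}. Foliations of degenerate solutions have been studied, with other aims, in \cite{KP}.

Section 2 collects the background. Finiteness of the branching is proved in Section 3, and the entropy bound in Section 4. Theorems A, B and C are deduced in Section 5, and Section 6 contains the example for Theorem D.

\section{Preliminaries}

Throughout, $n\ge2$, $dd^c=\frac i\pi\partial\bar\partial$, and psh functions are not identically $-\infty$. We refer to \cite[Ch.~III]{DB} for Monge--Amp\`ere operators, Lelong numbers and the comparison theorems.

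\subsection{Demailly's approximants and Green functions}\label{ss:dem}

For an ideal $\fra$, we write $\log|\fra|$ for $\log|F|$, where the components of $F$ generate $\fra$. The multiplier ideal $\cJ(v)$ consists of the germs $f$ with $|f|e^{-v}\in L^2_{loc}$. By Skoda's theorem, it is trivial at the points where the Lelong number of $v$ is less than $1$. The approximants of \cite{D92} satisfy, locally,
\begin{equation}\label{eq:dem}
v+O(1)\le\Df_kv=k^{-1}\log|\cJ(kv)|+O(1).
\end{equation}

Fix a small ball around $0$. Let $\psi$ be a maximal weight or have an isolated analytic singularity. Its {\it Green function} $G_\psi$ is the largest negative psh function $v$ on the ball with $v\le\psi+O(1)$, and $G_\psi=\psi+O(1)$. We need three facts from \cite{R}.
\begin{enumerate}
\item[(R1)] An isolated analytic singularity can be written as $c\log|F|+O(1)$ with $F=(F_1,\dots,F_n)$, and $c\log|F|$ is then maximal off $0$ \cite[Prop.~3.3]{R}.
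\item[(R2)] If $\vph$ is a maximal weight and $\tau(\Df_k\vph)\to\tau(\vph)$, then $\vph$ is inf-analytic and $G_\vph=\inf_kG_{\Df_k\vph}$ \cite[Prop.~4.3, Thm.~4.7]{R}.
\item[(R3)] If $\psi$ has an isolated analytic singularity and $\nu_E(v)\ge\nu_E(\psi)$ for all $E$ over $0$, then $v\le\psi+O(1)$ \cite[Thm.~6.7]{R}.
\end{enumerate}
For psh germs $\psi,\vph$ that are locally bounded off $0$, we also have
\begin{equation}\label{eq:ceg}
\nu(\psi,\vph)^n\le\tau(\psi)\,\tau(\vph)^{n-1}.
\end{equation}
To see this, modify both functions so that they vanish on the boundary of a small ball $\{|z|<r\}$. Then apply Cegrell's H\"older inequality \cite[Thm.~5.5]{Ce} with the test function $\max\{\eps\log(|z|/r),-1\}$ and let $\eps\to0$.

\subsection{Level measures}\label{ss:lev}

Until the end of Section 4, $u$ is a psh function on a domain $D\subset\C^n$ such that $K=\{u=-\infty\}$ is compact and nonempty, and $u$ is real analytic with $(dd^cu)^n=0$ on the connected set $D\setminus K$. Our theorems are not affected by adding a pluriharmonic function to $u$, and we make such a change in Lemma~\ref{lem:gen}.

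Take an open set $D'$ with $K\subset D'\Subset D$, and add a constant to $u$ so that $u>0$ on $\partial D'$. Put $\Omega=\{z\in D':u(z)<0\}$ and $X=\Omega\setminus K$. Then $u:X\to(-\infty,0)$ is proper. On $D\setminus K$ we write
$$\theta=dd^cu,\qquad T=\theta^{n-1},\qquad \mu=du\wedge d^cu\wedge T=J\,dV,$$
where $dV$ is the Lebesgue measure. The density $J\ge0$ is real analytic.

For $t<0$, the measure $\mu_t=(dd^c\max\{u,t\})^n$ on $\Omega$ is carried by $\{u=t\}$ and has mass $\tau=(dd^cu)^n(K)$. For regular values $t$ it is given by the form $d^cu\wedge T$, and $\mu_t\to(dd^cu)^n$ weakly as $t\to-\infty$ \cite[III.6]{DB}. We have $\tau>0$, since otherwise $\max\{u,t\}$ would be maximal in $\Omega$ with zero boundary values, and hence zero. Since $\mu=\int\mu_t\,dt$ on $X$, it follows that $J\not\equiv0$.

For $f\in L^1_{loc}(X)$, put $\av f(t)=\int f\,d\mu_t$. This is a locally integrable function of $t$. For a test function $\chi$ on $(-\infty,0)$ we have $dd^c\chi(u)\wedge T=\chi''(u)\mu$, so that
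\begin{equation}\label{eq:avg}
\av f''=u_*(dd^cf\wedge T)
\end{equation}
in the sense of distributions. If $K=\{0\}$ and $v$ is psh near $0$, the Lelong--Jensen formula \cite[III.6]{DB} gives
\begin{equation}\label{eq:LJ}
\lim_{t\to-\infty}\av v(t)/t=\nu(v,u).
\end{equation}

\subsection{Subanalytic chains}

We use the following standard facts; see \cite{BM}, \cite{Ha} for the first two and \cite{Pa} for the third.
\begin{enumerate}
\item[(S1)] A locally finite family of subanalytic sets has a compatible, locally finite stratification into connected orientable analytic submanifolds that are subanalytic.
\item[(S2)] An integer combination of oriented $d$-dimensional strata (a {\it chain}) is a current of order zero. Its boundary is a subanalytic chain of dimension $d-1$.
\item[(S3)] (Puiseux's theorem with parameters.) Near a generic point $x$ of a $(d-1)$-dimensional stratum $P$, the $d$-dimensional strata form finitely many disjoint sheets. Each sheet is parametrized by the restriction to $\{r>0\}$ of a real-analytic map $h(p,r)$, defined near $(x,0)\in P\times\R$, with $h(p,0)=p$.
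\end{enumerate}

\section{Branching of the Monge--Amp\`ere foliation}

\subsection{The branching locus}

The set $S=\{T=0\}$ is a proper real-analytic subset of $D\setminus K$. Off $S$, the closed $(1,1)$-form $\theta$ has constant rank, so its kernel defines a foliation by Riemann surfaces. The function $u$ is harmonic on the leaves. In a foliated box with plaques $L_y$,
\begin{equation}\label{eq:lam}
T=\int[L_y]\,d\lambda(y),
\end{equation}
where $\lambda$ is a smooth positive measure on a transversal.

Near any $x\in D\setminus K$, write $u(z)=U(z,\bar z)$ with $U(z,w)$ holomorphic. The matrix $M=(U_{z_iw_j})$ has generic rank $n-1$. Hence the system $\sum_iV_iM_{ij}=0$ has a holomorphic solution $V(z,w)$ with coprime components. The zero set of $V$ has complex codimension at least two, and $V$ is unique up to a nonvanishing factor. Moreover, $V\ne0$ wherever $M$ has rank $n-1$.

Setting $w=\bar z$, we get local real-analytic vector fields $V=\sum V_i\,\partial/\partial z_i$ that are tangent to the leaves. Put
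$$I=\{V=0\},\qquad s=\sum_iV_i\,\frac{\partial u}{\partial z_i},\qquad Z=\{s=0\}\setminus S.$$
The function $s$ is defined up to a nonvanishing factor, so $I$ and $Z$ are defined globally. We have $I\subset S$. Also $\dim_\R I\le2n-2$, because $V$ vanishes on the complexification of every stratum of $I$. The {\it branching locus} $Z$ is the set of critical points of $u$ on the leaves.

\begin{lemma}\label{lem:gen}
After adding $2\,{\rm Re}\sum c_iz_i$ to $u$, with generic $c\in\C^n$, zero is a regular value of $s$ off $S$, and $\{s=0\}\cap(S\setminus I)$ has dimension at most $2n-3$.
\end{lemma}

\begin{proof}
The change does not affect $\theta$, $S$, $V$ or $I$, and it replaces $s$ by $s+\sum c_iV_i$. Off $I$, this expression is a submersion as a function of $c$. Apply the parametric transversality theorem on the complement of $S$ and on each stratum of $S\setminus I$.
\end{proof}

From now on we assume that this change was made before $\Omega$ was chosen, and we work in $X$. Then $Z$ is a submanifold of dimension $2n-2$. We orient it as the zero set of the map $s$ to $\C$.

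Let $\zeta$ be a holomorphic coordinate on a leaf. On the leaf, $s$ is a nonvanishing multiple of the holomorphic function $a=\partial u/\partial\zeta$. So at the points of $Z$ the differential $ds$ is complex linear along the leaf, and therefore $T|_Z\ge0$. By Sard's theorem, almost every plaque is transversal to $Z$. Hence
\begin{equation}\label{eq:count}
[Z]\wedge T=\int[\,a|_{L_y}=0\,]\,d\lambda(y)\ge0 .
\end{equation}
Furthermore, at a point of $Z$ the form $\partial u$ annihilates the leaf. It thus descends to the normal space, on which $\theta$ is positive definite. So at such a point $du\wedge d^cu\wedge\theta^{n-2}$ is a nonnegative multiple of $T$, and
\begin{equation}\label{eq:pos}
[Z]\wedge du\wedge d^cu\wedge\theta^{n-2}\ge0 .
\end{equation}

\subsection{The singular set of the foliation}

Let $N_x$ be the kernel of $\theta_x$. If $x\in S$, then $\dim_\C N_x\ge2$. Suppose in addition that $\theta_x^{n-2}$ does not vanish on a real subspace $\Lambda\subset\C^n$; for $n=2$ this is no condition. Then
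\begin{equation}\label{eq:lin}
\dim_\C N_x=2,\qquad \Lambda+N_x=\C^n,\qquad \ker(\theta_x|_\Lambda)=\Lambda\cap N_x .
\end{equation}
Call a real-analytic submanifold $W\subset I$ of dimension $2n-2$ {\it essential} if the form $\theta^{n-2}|_W$ has no zeros. By (\ref{eq:lin}), the kernel of $\theta|_W$ is then a field of real $2$-planes.

\begin{lemma}\label{lem:tan}
If $W$ is essential, then the kernel of $\theta|_W$ is a complex line at every point.
\end{lemma}

\begin{proof}
Suppose that $T_xW\cap N_x$ is not a complex line. The Hermitian matrix $M(x,\bar x)$ is semipositive of rank $n-2$, so we may assume that its block $(M_{ij})_{i,j\ge3}$ is invertible. The map
$$\Psi(z,w)=(z,U_{z_3},\dots,U_{z_n})\in\C^{2n-2}$$
is then a submersion at $(x,\bar x)$, with $\ker d\Psi=\{(0,\bar\xi):\xi\in N_x\}$. A vector $(0,\bar\xi)$ is tangent to the complexification $W^c$ of $W$ if and only if both $\xi$ and $i\xi$ lie in $T_xW$. Hence $\Psi|_{W^c}$ is a local biholomorphism.

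The manifold $W^c$ lies in $\{V=0\}$ and has codimension two, so the two sets coincide near a generic point of $W^c$. We can therefore choose $q\in W^c$ with the following two properties. On the fiber $Y$ of $\Psi$ through $q$, which is a smooth surface, $q$ is an isolated zero of $V$. Also, the adjugate matrix $\adj M$ does not vanish identically on $Y$.

Consider the points of $Y$ where $\adj M\ne0$. There the map $w\mapsto U_z(z,w)\in\C^n$ has constant rank $n-1$. Its fibers are curves contained in $Y$, so $U_z|_Y$ is not constant. Its local image is a hypersurface, and the line $\C V$ is the annihilator of the tangent space of this hypersurface. Thus $\C V$ is locally constant along the fibers.

Let $\Gamma$ be the germ at $q$ of $Y\cap(\{\adj M=0\}\cup\{U_z=U_z(q)\})$. It has dimension at most one. Choose a linear form $\ell$ such that $\ell(V)$ vanishes identically neither on $Y$ nor on any curve in $\Gamma$. Since $V(q)=0$, the function $\ell(V)$ vanishes on an irreducible curve germ $\gamma\subset Y$ through $q$, and $\gamma\cap\Gamma=\{q\}$. The fiber of $U_z$ through a point of $\gamma\setminus\{q\}$ stays in $\{\ell(V)=0\}$, so it coincides locally with $\gamma$. Therefore $U_z$ is constant on $\gamma$, and $\gamma\subset\Gamma$. This is a contradiction.
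\end{proof}

We orient every essential $W$ by the form $dd^c|z|^2\wedge\theta^{n-2}$, which has no zeros on $W$ by the lemma. Then
\begin{equation}\label{eq:posW}
[W]\wedge T=0,\qquad [W]\wedge du\wedge d^cu\wedge\theta^{n-2}\ge0 .
\end{equation}

For $k\ge1$ let $I_k=\{x\in I:\ord_xs\ge k\}$. These sets are closed and real analytic, they form a locally finite family, and $I_1=I$. Fix a stratification of $\{s=0\}$ compatible with $Z$ and with all $I_k$. We choose it so that each $(2n-2)$-dimensional stratum $W\subset I$ either is essential or has $\theta^{n-2}|_W\equiv0$.

\begin{lemma}\label{lem:closed}
Let $Y_k$ be the sum of the essential strata contained in $I_k$. Then the current $Y_k\wedge\theta^{n-2}$ is closed.
\end{lemma}

\begin{proof}
By (S2), it suffices to show that $Y_k$ has no boundary near a generic point $x$ of a $(2n-3)$-dimensional stratum $P\subset I_k$ with $\theta^{n-2}|_P\not\equiv0$.

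By (\ref{eq:lin}), the kernel of $\theta|_P$ at $x$ is a real line $\R e=T_xP\cap N_x$. Since $ie\in N_x$, we have $ie\notin T_xP$. Near $x$, the kernel foliates $P$ by real-analytic arcs. The complexifications of these arcs therefore fill a real-analytic submanifold $\widehat P\subset X$ of dimension $2n-2$, which $P$ divides into two halves.

We claim that each sheet of $Y_k$ at $x$ is one of these halves. Let $h(p,r)$ parametrize the sheet as in (S3). Near $(x,0)$ we have $(h^*\theta)^{n-2}\ne0$ and $(h^*\theta)^{n-1}=0$. So the kernel of the closed form $h^*\theta$ defines an analytic foliation by surfaces, and each surface meets $P\times\{0\}$ along one of the arcs.

Fix such a surface. Choose holomorphic coordinates in $X$ in which its arc is a segment of the real $z_1$-axis. By Lemma~\ref{lem:tan}, for $r>0$ the tangent planes of the surface are mapped to complex lines. Hence $dh_1\wedge dh_j=0$ on the surface for all $j$, while $dh_1\ne0$ along the arc. After complexifying the surface, we conclude that $h_j$ is a holomorphic function of $h_1$. For $j\ge2$ this function vanishes on a real interval, so it is zero. Thus $h$ maps the surface into the complexified arc, and the claim follows.

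If $Y_k$ has no sheet at $x$, there is nothing to prove. Otherwise the real-analytic set $I_k$ contains a half of $\widehat P$, and so it contains all of $\widehat P$. Near $x$ the manifold $\widehat P$ is essential. Hence both of its halves are sheets of $Y_k$, and there are no others. Their orientations are restrictions of that of $\widehat P$. Therefore $Y_k=[\widehat P]$ near $x$.
\end{proof}

\subsection{Finiteness of the branching}

Let $\beta=u_*([Z]\wedge T)$. By (\ref{eq:count}), this measure on $(-\infty,0)$ counts the critical values of $u$ on the leaves, on average.

\begin{theorem}\label{th:branch}
For every $t<0$ we have $\beta((-\infty,t))<\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gen}, the set $\{s=0\}$ has dimension at most $2n-2$, and each stratum $W$ of this dimension lies in $Z$ or in $I$. Orient the non-essential strata in $I$ arbitrarily. Let $m_W$ be the winding number of $s$ along a small, positively oriented circle normal to $W$. Then $m_W=1$ for $W\subset Z$.

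The chain $\sum m_W[W]$ is closed. Indeed, locally and for generic $\vartheta$, the set $\{s\ne0,\ \arg s=\vartheta\}$ is an oriented semianalytic hypersurface. By (S2), its boundary is a chain carried by $\{s=0\}$. Up to a universal sign, the coefficient of $W$ in this boundary is the intersection number of the hypersurface with the normal circle, which is $m_W$.

For an essential stratum $W$, let $k_W$ be the order of $s$ along $W$. Then
\begin{equation}\label{eq:wind}
|m_W|\le k_W .
\end{equation}
To prove this, restrict $s$ to a normal disk, where it also has order $k_W$. After multiplying $s$ by a constant, we may assume that ${\rm Re}\,s$ has this order too. As $r\to0$, the functions $r^{-k_W}{\rm Re}\,s(re^{i\vartheta})$ converge in $C^\infty$ to a nonzero trigonometric polynomial of degree at most $k_W$. So ${\rm Re}\,s$ has at most $2k_W$ zeros on a small circle. It also has at least $2|m_W|$ zeros there, which gives (\ref{eq:wind}).

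Now consider
$$R=\Big(\sum_Wm_W[W]+\sum_{k\ge1}Y_k\Big)\wedge\theta^{n-2}
=\Big([Z]+\sum_{W\ {\rm essential}}(m_W+k_W)[W]\Big)\wedge\theta^{n-2}.$$
By Lemma~\ref{lem:closed}, $R$ is a closed current of order zero on $X$. By (\ref{eq:pos}), (\ref{eq:posW}) and (\ref{eq:wind}),
$$R\wedge\theta=[Z]\wedge T,\qquad \alpha:=u_*(R\wedge du\wedge d^cu)\ge0 .$$
For a test function $\chi$ on $(-\infty,0)$, the form $\chi(u)\,d^cu$ has compact support in $X$. Hence
$$0=\int R\wedge d\big(\chi(u)\,d^cu\big)=\int\chi'\,d\alpha+\int\chi\,d\beta ,$$
that is, $\alpha'=\beta$. Thus $\alpha$ is a nonnegative nondecreasing function, and $\beta((-\infty,t))\le\alpha(t)<\infty$.
\end{proof}

{\it Remark.} The hypothesis $n\ge2$ enters through the factor $\theta^{n-2}$. For an Evans potential of a Cantor set in $\C$, the number of critical points is infinite.

\section{Entropy of the level measures}

\subsection{The twist of the foliation}

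On the set $\{J\ne0\}$, define a function $\kappa$ by $dd^c\log J\wedge T=\kappa\mu$. The function $J^3\kappa$ is real analytic on $D\setminus K$. Therefore either $\kappa\equiv0$ or $\log|\kappa|\in L^1_{loc}$. The next lemma is a form of the curvature inequality of \cite{BB}, \cite{Bu}. We include its proof for completeness.

\begin{lemma}\label{lem:twist}
Let $L$ be a plaque on which $a=\partial u/\partial\zeta\not\equiv0$. Then $\kappa\ge0$ on $L$, and
$$dd^c\log J=2[a=0]+\kappa\,du\wedge d^cu\quad\hbox{on }L.$$
If $\kappa\not\equiv0$ on $L$, then
$$dd^c\log\kappa\ge\tfrac2{n-1}\,\kappa\,du\wedge d^cu-2[a=0]\quad\hbox{on }L.$$
\end{lemma}

\begin{proof}
Take holomorphic coordinates $(\zeta,w)\in\C\times\C^{n-1}$ with $L=\{w=0\}$. On $L$, the function $u$ is harmonic and the derivatives $u_{w_j}$ are holomorphic. So, up to a pluriharmonic function, $u$ equals
$$w^TH(\zeta)\bar w+{\rm Re}\,(w^TQ(\zeta)w)+O(|w|^3),$$
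where $H$ is positive Hermitian and $Q$ is symmetric.

Put $B=Q_{\bar\zeta}$ and $b=H_{\bar\zeta}\bar w+Bw$. The Monge--Amp\`ere equation says that $u_{\zeta\bar\zeta}=\bar b^TH^{-1}b+O(|w|^3)$. Comparing the terms of second order in $w$, we get
$$H_{\zeta\bar\zeta}-H_\zeta H^{-1}H_{\bar\zeta}=B\bar H^{-1}\bar B,\qquad
B_\zeta=H_\zeta H^{-1}B+B\bar H^{-1}(\bar H)_\zeta .$$
The second equation means that the symmetric matrix $A=\bar H^{-1}\bar BH^{-1}$ is holomorphic in $\zeta$. The first one then gives
$$\varrho:=(\log\det H)_{\zeta\bar\zeta}=\tr(\bar A\bar HAH)\ge0 .$$
On $L$ we have $J=|j|^2|a|^2\det H$, where $j$ is holomorphic and has no zeros. This proves the first formula, with $\kappa=\varrho/|a|^2$.

A change of coordinates $w\mapsto g(\zeta)w$, with $g$ holomorphic and invertible, does not alter $\varrho$. So at a given point we may assume that $H={\rm Id}$ and $H_\zeta=0$. At this point $H_{\zeta\bar\zeta}=\bar AA$, and
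$$\varrho=\tr(\bar AA),\qquad \varrho_\zeta=\tr(\bar AA'),\qquad
\varrho_{\zeta\bar\zeta}=\tr(\overline{A'}A')+2\tr\big((\bar AA)^2\big).$$
Two applications of the Cauchy--Schwarz inequality give, where $A\ne0$,
$$(\log\varrho)_{\zeta\bar\zeta}\ge\frac{2\tr((\bar AA)^2)}{\varrho}\ge\frac{2\varrho}{n-1}.$$
The isolated zeros of $A$ only add positive point masses to $dd^c\log\varrho$. The second formula follows.
\end{proof}

\begin{lemma}\label{lem:ext}
The measure $\kappa\mu$ is locally finite on $X$, and on $(-\infty,0)$ we have
\begin{equation}\label{eq:J}
\av{\log J}''=2\beta+\av\kappa .
\end{equation}
If $\kappa\not\equiv0$, then also
\begin{equation}\label{eq:kappa}
\av{\log\kappa}''\ge\tfrac2{n-1}\av\kappa-2\beta .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:lam}), (\ref{eq:count}) and Lemma~\ref{lem:twist}, on $X\setminus S$ we have
\begin{equation}\label{eq:two}
dd^c\log J\wedge T=2[Z]\wedge T+\kappa\mu,\qquad
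dd^c\log\kappa\wedge T\ge\tfrac2{n-1}\kappa\mu-2[Z]\wedge T .
\end{equation}
In view of (\ref{eq:avg}), it remains to extend these relations across $S$.

Let $g\ge0$ be the trace of $T$. Then $|T|\le Cg$. Since $g$ is smooth and nonnegative, we also have $|\nabla g|^2\le Cg$ on compact sets. Take a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\eps=\chi(g/\eps)$. Then
$$\big(|\nabla\chi_\eps|+|\nabla^2\chi_\eps|\big)\,|T|\le C$$
on compact sets, uniformly in $\eps$. The set $S$ has measure zero, and $\chi_\eps=1$ near any point outside $S$ for small $\eps$. By dominated convergence,
$$\int f\,dd^c(\chi_\eps\eta)\wedge T\longrightarrow\int f\,dd^c\eta\wedge T$$
for every $f\in L^1_{loc}(X)$ and every test function $\eta$.

Take $f=\log J$ and $\eta\ge0$. Monotone convergence shows that $\kappa\mu$ is locally finite and that the first relation in (\ref{eq:two}) holds on $X$. Taking $f=\log\kappa$ then gives the second relation.
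\end{proof}

\subsection{Linear growth}

\begin{theorem}\label{th:ent}
The limit
$$\cE=\lim_{t\to-\infty}\frac{\av{\log J}(t)}{2|t|}$$
exists and is finite. (Here $\av{\log J}$ is identified with its convex representative.)
\end{theorem}

\begin{proof}
By (\ref{eq:J}) and Theorem~\ref{th:branch}, it suffices to show that $\int_{-\infty}^{-1}\av\kappa\,dt<\infty$. Suppose this fails. For $t<-1$ put
$$\Phi(t)=\int_t^{-1}(r-t)\av\kappa(r)\,dr,\qquad \Phi_0(t)=\int_{(t,-1)}(r-t)\,d\beta(r).$$
Then $\Phi''=\av\kappa$ and $\Phi(t)/|t|\to\infty$. On the other hand, $\Phi_0''=\beta$, and $\Phi_0=O(|t|)$ by Theorem~\ref{th:branch}.

By (\ref{eq:kappa}), the function $\av{\log\kappa}-\frac2{n-1}\Phi+2\Phi_0$ is convex. It is thus at least $-C|t|$ for $t\le-2$. Jensen's inequality gives $\av{\log\kappa}\le\tau\log(\av\kappa/\tau)$. Therefore
$$\tfrac2{n-1}\,\Phi\le\tau\log(\Phi''/\tau)+C|t|\quad\hbox{for almost all }t\le-2 .$$
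Put $y(x)=\Phi(-x)$. There is $\delta>0$ such that $y'>0$ and $y''\ge e^{2\delta y}$ for almost all large $x$. Multiplying by $y'$ and integrating, we get $y'\ge c\,e^{\delta y}$ for large $x$, with $c>0$. Then $(e^{-\delta y})'\le-c\delta$ on a half-line, which is impossible.
\end{proof}

For $u=\log|z|$ the limit is $\cE=n$. We will use the theorem through the following consequence.

\begin{corollary}\label{cor:ent}
Let $f$ and $e^{2f}$ be Lebesgue integrable near $K$. Then
$$\limsup_{t\to-\infty}\frac1{|t|}\int_{\{t-1<u<t\}}f\,d\mu\le\cE .$$
\end{corollary}

\begin{proof}
The shell $X_t=\{t-1<u<t\}$ has $\mu$-measure $\tau$. By Jensen's inequality,
$$\frac1\tau\int_{X_t}(2f-\log J)\,d\mu\le\log\Big(\frac1\tau\int_{X_t}e^{2f}\,dV\Big)\le C .$$
By Theorem~\ref{th:ent}, $\int_{X_t}\log J\,d\mu=2\cE|t|+o(|t|)$.
\end{proof}

\section{Approximation by analytic singularities}

\subsection{Lelong numbers and residual masses}

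Let $\vph$ be a real-analytic maximal weight and $\tau=\tau(\vph)$. Let $u$ be the sum of $\vph$ and a pluriharmonic function as in Lemma~\ref{lem:gen}, and let $\cE$ be given by Theorem~\ref{th:ent}.

\begin{proposition}\label{prop:main}
Every psh germ $v$ satisfies
$$\nu(v,\vph)\le\nu(\log|\cJ(v)|,\vph)+\cE .$$
\end{proposition}

\begin{proof}
Put $f=\log|\cJ(v)|-v$. By the definition of the multiplier ideal, $e^{2f}$ is integrable near $0$. By (\ref{eq:LJ}), $\av f(t)/|t|$ tends to $\nu(v,\vph)-\nu(\log|\cJ(v)|,\vph)$. Now apply Corollary~\ref{cor:ent}.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) If $c>0$ and $c\,\nu(\vph)<1$, then $\cJ(c\vph)$ is trivial, and Proposition~\ref{prop:main} gives $c\tau\le\cE$. Since $\tau>0$, we get $\cE>0$ and $\nu(\vph)\ge\tau/\cE$.

(ii) The lower bounds follow from (\ref{eq:dem}) and the comparison theorem. Proposition~\ref{prop:main}, applied to $kv$, gives $\nu(v,\vph)-\nu(\Df_kv,\vph)\le\cE/k$. In particular, $\nu(\Df_k\vph,\vph)\ge\tau-\cE/k$. For $k\tau\ge\cE$, inequality (\ref{eq:ceg}) now yields
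$$\tau(\Df_k\vph)\ge\tau\Big(1-\frac{\cE}{k\tau}\Big)^n\ge\tau-\frac{n\cE}k .$$
For smaller $k$ the required bound is trivial. By (R2), $\vph$ is inf-analytic.

(iii) The first condition clearly implies the other two. Each of the other two implies that $v\le\Df_k\vph+O(1)$ for all $k$. For the second condition this follows from (\ref{eq:dem}), and for the third from (\ref{eq:dem}) and (R3). We may assume that $v<0$ on the ball used to define the Green functions. Then (R2) gives
$$v\le\inf_kG_{\Df_k\vph}=G_\vph=\vph+O(1),$$
as required.
\end{proof}

\subsection{Dimension two}

Let $\pi$ be a composition of point blow-ups over $0\in\C^2$. For a center $p$ of $\pi$, let $\bar E_p$ be the total transform of the exceptional curve of $p$. Then $\bar E_p\cdot\bar E_q=-\delta_{pq}$, and the relative canonical divisor is $K_\pi=\sum\bar E_p$. We also have $0\le\bar E_p\le\bar E_0$, because the pullback of the maximal ideal at $0$ vanishes at $p$.

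For a psh germ $v$, consider the exceptional divisor
$$\Delta_\pi(v)=\sum_E\nu_E(v)E=\sum_pm_p(v)\bar E_p .$$
The coefficient $m_p(v)\ge0$ does not depend on $\pi$. It is the Lelong number at $p$ of the strict transform of $dd^cv$.

\begin{lemma}\label{lem:int}
Let $\vph$ be a real-analytic maximal weight in $\C^2$. Then $\Delta_\pi(\vph)\cdot E\le0$ for every exceptional curve $E$. If $\fra$ is an ideal whose pullback is $\cO(-\Delta)$, with $\Delta$ exceptional, then $\nu(\log|\fra|,\vph)=-\Delta\cdot\Delta_\pi(\vph)$.
\end{lemma}

\begin{proof}
With $\Df_k\vph$ in place of $\vph$, both assertions are standard facts about ideals and their mixed multiplicities. The change of variables formula and (\ref{eq:dem}) show that $\nu_E(\Df_k\vph)=\nu_E(\vph)+O(1/k)$. Hence $\Delta_\pi(\Df_k\vph)\to\Delta_\pi(\vph)$.

In dimension two the mixed mass $\nu(\cdot,\cdot)$ is symmetric. By (R1), Theorem A(ii) applies to a weight with the singularity $\log|\fra|$. It shows that $\nu(\Df_k\vph,\log|\fra|)\to\nu(\vph,\log|\fra|)$. So both assertions pass to the limit.
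\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $\pi$ and an exceptional divisor $\Delta$ such that $-\Delta$ is $\pi$-ample. For large $N$, the ideals $\fra=\pi_*\cO(-N\Delta)$ and $\cJ(\log|\fra|)=\pi_*\cO(K_\pi-N\Delta)$ pull back to $\cO(-N\Delta)$ and $\cO(K_\pi-N\Delta)$. Proposition~\ref{prop:main} with $v=\log|\fra|$ and Lemma~\ref{lem:int} give
$$\cE\ge-K_\pi\cdot\Delta_\pi(\vph)=\sum_{p\ {\rm a\ center\ of}\ \pi}m_p .$$
Since $\pi$ is arbitrary, $\sum_pm_p\le\cE$.

By Theorem A(i), $m_0=\nu(\vph)>0$. Given $0<\eps<m_0/4$, choose $\pi$ so that the sum of $m_p$ over the points that are not centers of $\pi$ is less than $\eps$. By Lemma~\ref{lem:int}, $-\Delta_\pi(\vph)$ is $\pi$-nef. So there is a rational exceptional divisor $\Delta'$, with $-\Delta'$ $\pi$-ample, such that
$$-\eps\bar E_0\le\Delta'-\Delta_\pi(\vph)\le\eps\bar E_0,\qquad |\Delta'^2-\Delta_\pi(\vph)^2|<\eps .$$
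For large and divisible $N$, put $\psi=N^{-1}\log|\pi_*\cO(-N\Delta')|$.

Let $E$ be any divisor over $0$, realized on a composition of blow-ups that dominates $\pi$. Let $b_E$ be its coefficient in $\bar E_0$. Since $\bar E_p\le\bar E_0$, we have
$$|\nu_E(\vph)-\nu_E(\psi)|\le2\eps b_E,\qquad \nu_E(\vph)\ge m_0b_E .$$
With $\delta=2\eps/(m_0-2\eps)$, it follows that $(1-\delta)\nu_E(\psi)\le\nu_E(\vph)\le(1+\delta)\nu_E(\psi)$. Theorem A(iii) and (R3) now give
$$(1+\delta)\psi+O(1)\le\vph\le(1-\delta)\psi+O(1).$$
Thus $\vph$ is asymptotically analytic. Finally, $\tau(\vph)$ lies between $(1-\delta)^2\tau(\psi)$ and $(1+\delta)^2\tau(\psi)$, and $\tau(\psi)=-\Delta'^2$. Letting $\eps\to0$, we obtain $\tau(\vph)=\sum m_p^2$.
\end{proof}

\subsection{Larger polar sets}

\begin{proof}[Proof of Theorem C]
We may assume that $K\ne\emptyset$ and that $u$ is as in Sections 3 and 4. The zero set $A_k$ of $\cJ(ku)$ is analytic and contained in the compact set $K$, so it is finite. At each of its points the Lelong number of $u$ is at least $1/k$.

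Form $\Df_ku$ on the pseudoconvex open set $\Omega$, and put $f=k(\Df_ku-u)$. By (\ref{eq:dem}), near $K$ the function $f$ is bounded below and $e^{2f}$ is integrable. Let $O$ be a neighborhood of $A_k$. For large $|t|$ we have $f\ge k|t|-C_O$ on $X_t\setminus O$, where $X_t=\{t-1<u<t\}$. Corollary~\ref{cor:ent} therefore gives
$$\limsup_{t\to-\infty}\mu(X_t\setminus O)\le\cE/k .$$
The measures $\mu|_{X_t}=\int_{t-1}^t\mu_r\,dr$ converge weakly to $(dd^cu)^n$. Shrinking $O$, we get $(dd^cu)^n(\Omega\setminus A_k)\le\cE/k$. Hence $(dd^cu)^n$ is carried by $\bigcup_kA_k$.
\end{proof}

\begin{corollary}\label{cor:king}
Let $u$ be psh on a domain in $\C^N$, and let $2\le p\le N$. Assume that $K=\{u=-\infty\}$ is closed and has zero $(2N-2p+1)$-dimensional Hausdorff measure. If $u$ is real analytic and $(dd^cu)^p=0$ off $K$, then $(dd^cu)^p=\sum_jc_j[Y_j]$, where $c_j>0$ and the $Y_j$ are analytic sets of codimension $p$.
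\end{corollary}

\begin{proof}
The current $(dd^cu)^p$ is well defined and continuous under decreasing limits \cite[III.4]{DB}. Let $A\subset K$ be the union of the zero sets of the ideals $\cJ(ku)$. It is a countable union of analytic sets of codimension at least $p$.

For almost all linear coordinates $(z',z'')\in\C^{N-p}\times\C^p$, a given point has a product neighborhood $B'\times B''$ with $K\cap(\overline{B'}\times\partial B'')=\emptyset$ \cite[III.4]{DB}. On it, the measure $(dd^cu)^p\wedge dV(z')$ is the integral of the measures $(dd^cu(z',\cdot))^p$. This is seen by approximating $u$ with regularizations of $\max\{u,-j\}$, whose slices have masses independent of $j$ for large $j$.

Theorem C applies to each slice $u(z',\cdot)$. By Fubini's theorem, for almost all $z'$ every function $e^{-2ku(z',\cdot)}$ is locally integrable off $A$. Such a slice has zero Lelong numbers off $A$. So $(dd^cu)^p\wedge dV(z')$ is carried by $A$.

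Finitely many such coordinate systems control the trace measure. Hence $(dd^cu)^p$ is carried by $A$, and the support theorem for closed positive currents completes the proof.
\end{proof}

\section{A smooth maximal weight with zero Lelong number}

Here we prove Theorem D. Up to normalization, the maps
$$P_\eps(z_1,z_2)=(z_2^2,\ z_1^2+\eps z_2)$$
and the idea of composing them are due to Li and Xia \cite{LX}. What we add is the observation that a regularized maximum makes their scheme converge in $C^\infty$ and preserves maximality.

\begin{proof}[Proof of Theorem D]
Let $m(a,b)$ be a regularized maximum. It is smooth, convex, symmetric and nondecreasing in each variable. It satisfies $m(a+t,b+t)=m(a,b)+t$, and it equals $\max\{a,b\}$ for $|a-b|\ge1$. The functions
$$\psi_j(z)=m(2^{-j}\log|z_1|,\,2^{-j}\log|z_2|)$$
are smooth and psh on $\C^2\setminus\{0\}$. They are maximal there, being harmonic on the punctured lines through $0$. Moreover, $\psi_{j+1}\circ P_0=\psi_j$.

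For positive numbers $\eps_j$, put $F_j=P_{\eps_j}\circ\dots\circ P_{\eps_1}$ and $u_j=\psi_j\circ F_j$. We have $F_j^{-1}(0)=\{0\}$ and $dF_j(0)\neq0$. So $u_j$ is a maximal weight, smooth off $0$, with Lelong number $2^{-j}$. Once $\eps_1,\dots,\eps_j$ are fixed, we can therefore find $r_j<2^{-j}$ such that
\begin{equation}\label{eq:rj}
2^{1-j}\log r_j<\max_{|z|=r_j}u_j<-j .
\end{equation}

As $\eps_{j+1}\to0$, the function $u_{j+1}$ tends to $u_j$ in $C^\infty(\C^2\setminus\{0\})$. Choose the numbers $\eps_j$ inductively so small that the sequence $u_j$ converges in this space, and that (\ref{eq:rj}) remains true with $u_j$ replaced by any $u_l$, $l\ge j$. The limit $u$ is smooth, psh and maximal on $\C^2\setminus\{0\}$, and it extends across $0$ as a psh function. By (\ref{eq:rj}), $u(0)=-\infty$ and $\nu(u)=0$.

For $n\ge3$, let $z''=(z_3,\dots,z_n)$ and $\vph=m(u(z_1,z_2),\log|z''|)$. This function is psh, is smooth off $0$, and tends to $-\infty$ at $0$. Since $\vph\ge u$, its Lelong number is zero. The Hessian of $m$ has rank at most one, so the Levi form of $\vph$ has rank at most $1+(n-3)+1=n-1$. Hence $\vph$ is a maximal weight.
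\end{proof}

{\it Remark.} All multiplier ideals of this weight are trivial, while its residual mass is positive. So each of the three statements of Theorem A fails for it.

\begin{thebibliography}{99}

\bibitem{BB} {\sc E. Bedford and D. Burns}, {\it Holomorphic mapping of annuli in $\C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 6} (1979), 381--414.

\bibitem{BK} {\sc E. Bedford and M. Kalka}, {\it Foliations and complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. {\bf 30} (1977), 543--571.

\bibitem{BM} {\sc E. Bierstone and P. Milman}, {\it Semianalytic and subanalytic sets}, Publ. Math. IH\'ES {\bf 67} (1988), 5--42.

\bibitem{BFJ} {\sc S. Boucksom, C. Favre, and M. Jonsson}, {\it Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 449--494.

\bibitem{Bu} {\sc D. Burns}, {\it Curvatures of Monge--Amp\`ere foliations and parabolic manifolds}, Ann. of Math. (2) {\bf 115} (1982), 349--373.

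\bibitem{Ce} {\sc U. Cegrell}, {\it The general definition of the complex Monge--Amp\`ere operator}, Ann. Inst. Fourier {\bf 54} (2004), 159--179.

\bibitem{D92} {\sc J.-P. Demailly}, {\it Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.

\bibitem{DB} {\sc J.-P. Demailly}, Complex Analytic and Differential Geometry. Online book, 2012.

\bibitem{DLLWZ} {\sc F. Deng, Y. Li, Q. Liu, Z. Wang, and X. Zhou}, {\it Log truncated threshold and zero mass conjecture}, arXiv:2501.16669.

\bibitem{DGZ} {\sc S. Dinew, V. Guedj, and A. Zeriahi}, {\it Open problems in pluripotential theory}, Complex Var. Elliptic Equ. {\bf 61} (2016), 902--930.

\bibitem{FJ} {\sc C. Favre and M. Jonsson}, {\it Valuative analysis of planar plurisubharmonic functions}, Invent. Math. {\bf 162} (2005), 271--311.

\bibitem{Ha} {\sc R. Hardt}, {\it Topological properties of subanalytic sets}, Trans. Amer. Math. Soc. {\bf 211} (1975), 57--70.

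\bibitem{HLX} {\sc W. He, L. Li, and X. Xu}, {\it On the residual Monge--Amp\`ere mass of plurisubharmonic functions with symmetry, II}, arXiv:2309.13288.

\bibitem{HLX2} {\sc W. He, L. Li, and X. Xu}, {\it On the residual Monge--Amp\`ere mass of plurisubharmonic functions, III: uniformly directional Lipschitz}, arXiv:2410.15014.

\bibitem{KP} {\sc M. Kalka and G. Patrizio}, {\it Monge--Amp\`ere foliations for degenerate solutions}, arXiv:0906.4796.

\bibitem{CL} {\sc C. Li}, {\it Analytical approximations and Monge--Amp\`ere masses of plurisubharmonic singularities}, arXiv:2012.15599.

\bibitem{CL2} {\sc C. Li}, {\it Geodesic rays and stability in the cscK problem}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 55} (2022), 1529--1574.

\bibitem{LL} {\sc L. Li}, {\it On the residual Monge--Amp\`ere mass of plurisubharmonic functions with symmetry in $\C^2$}, arXiv:2303.01741.

\bibitem{LX} {\sc L. Li and M. Xia}, {\it A counterexample to the zero-mass conjecture}, arXiv:2607.26549.

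\bibitem{Pa} {\sc W. Paw\l ucki}, {\it Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. {\bf 32} (1984), 555--560.

\bibitem{R} {\sc A. Rashkovskii}, {\it Analytic approximations of plurisubharmonic singularities}, Math. Z. {\bf 275} (2013), 1217--1238.

\bibitem{R16} {\sc A. Rashkovskii}, {\it Zero Lelong number problem}, arXiv:1611.02470.

\end{thebibliography}
\end{document}
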